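\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{{\scshape Theorem}}[section]
\newtheorem{lemma}[theorem]{{\scshape Lemma}}
\newtheorem{corollary}[theorem]{{\scshape Corollary}}
\newtheorem{proposition}[theorem]{{\scshape Proposition}}
\newtheorem{example}[theorem]{{\scshape Example}}

\begin{document}
\title{Hilbert's fifth problem for skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We determine how far the solution of Hilbert's fifth problem extends from groups to skew braces. We prove that a connected locally compact skew brace has arbitrarily small compact ideals whose quotients are Lie skew braces. Connectedness cannot be weakened by any condition on the skew brace of components: every compact totally disconnected skew brace with more than one element is the skew brace of components of a compact counterexample. We also construct an infinite compact totally disconnected brace which is simple as an abstract brace and has no open profinite subbrace. For two-sided skew braces the Gleason--Yamabe theorem holds in full.

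As an application we show that a connected locally compact skew brace with nilpotent multiplicative group has solvable additive group.
\end{abstract}

\section{Introduction}
Let $A$ be a set with two group operations $\oplus$ and $\odot$, and write $\ominus a$ and $a^{-1}$ for the corresponding inverses of $a\in A$. One calls $A$ \textit{a skew brace} if
\begin{equation}\label{left}
a\odot(b\oplus c)=(a\odot b)\ominus a\oplus(a\odot c)
\end{equation}
for all $a,b,c\in A$. The groups $A_\oplus=(A,\oplus)$ and $A_\odot=(A,\odot)$ are \textit{the additive} and \textit{the multiplicative} groups of $A$. When $A_\oplus$ is abelian, $A$ is \textit{a brace}. Braces are due to Rump \cite{Rum} and skew braces to Guarnieri and Vendramin \cite{GuaVen}. Both were designed to produce set-theoretic solutions of the Yang--Baxter equation.

\textit{A topological skew brace} carries one Hausdorff topology for which both $A_\oplus$ and $A_\odot$ are topological groups. \textit{A Lie skew brace} is a smooth manifold on which both of them are Lie groups. Lie skew braces were investigated by Damele and Loi \cite{DamLoi1,DamLoi2}, and compact and locally compact skew braces appear in \cite{DamLoi3,MonYad}. The following two results are proved in \cite{DamLoi3}.

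\begin{theorem}\label{dl1}
A connected locally compact skew brace with solvable additive group has solvable multiplicative group.
\end{theorem}

\begin{theorem}\label{dl2}
In a compact connected brace the two operations coincide.
\end{theorem}

For groups, statements of this kind are reduced to Lie theory by the solution of Hilbert's fifth problem, that is, by the Gleason--Yamabe theorem. No such reduction was available for skew braces. The proof of Theorem~\ref{dl1}, for instance, passes to a Lie quotient of the additive group alone, and this quotient need not be a skew brace. The obstacle is that each of the two groups has small normal subgroups with Lie quotient, while a quotient skew brace requires one subset which is normal in both.

Call a locally compact skew brace $A$ \textit{pro-Lie} if every neighbourhood of the unit contains a compact ideal $I$ such that $A/I$ is a Lie skew brace. Then $A$ is the inverse limit of these quotients. For a compact totally disconnected $A$ this means that $A$ is \textit{profinite}. We consider the following problems.
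\begin{enumerate}
\item Is every connected locally compact skew brace pro-Lie?
\item Is every compact skew brace pro-Lie? In particular, is every compact totally disconnected skew brace profinite?
\item Does every locally compact skew brace contain an open pro-Lie sub-skew brace?
\end{enumerate}
For groups all three answers are positive, and compact totally disconnected rings are also profinite \cite{Kap}. We do not know a published list in which these problems are posed for skew braces, nor an earlier answer to any of them.

In this paper we answer all three. The answer to the first problem is positive (Theorem~\ref{connected}). The answer to the second is negative, already for skew braces with two connected components. More precisely, let $F$ be a compact totally disconnected skew brace. Then all locally compact skew braces with skew brace of components $F$ are pro-Lie if and only if $|F|=1$ (Corollary~\ref{iff}). The answer to the third problem is negative even for compact braces, and the counterexample can be taken simple (Proposition~\ref{simple}). For two-sided skew braces all three answers are positive (Theorem~\ref{twosided}).

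\section{Definitions and known results}
The two groups of a skew brace $A$ have the same unit, denoted by $1$. The maps $\lambda_a(x)=\ominus a\oplus(a\odot x)$ are automorphisms of $A_\oplus$ and form an action of $A_\odot$. Conversely, two group operations on a set satisfy (\ref{left}) as soon as all maps $\lambda_a$ are automorphisms of $A_\oplus$. In a topological skew brace this action is jointly continuous.

A subgroup $L$ of $A_\oplus$ which is invariant under all $\lambda_a$ is \textit{a left ideal}. It is also a subgroup of $A_\odot$, and
\begin{equation}\label{cosets}
a\oplus L=a\odot L\qquad(a\in A).
\end{equation}
A left ideal which is normal in both groups is \textit{an ideal}. Since $j\odot a=j\oplus\lambda_j(a)$, equality (\ref{cosets}) gives the following criterion.

\begin{lemma}\label{criterion}
A left ideal $J$ which is normal in $A_\oplus$ is an ideal if and only if $\lambda_j$ induces the identity on $A_\oplus/J$ for every $j\in J$.
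\end{lemma}

In particular, an ideal contains $a*b=\lambda_a(b)\ominus b$ whenever it contains $a$ or $b$. By (\ref{cosets}), the quotient of a topological skew brace by a closed ideal is a topological skew brace. The connected component $A_0$ of the unit is a closed ideal, and we call $A/A_0$ \textit{the skew brace of components}. If it is compact, $A$ is \textit{almost connected}. The same notation and terms are used for groups. Discrete groups count as Lie groups.

We need three classical results about groups. The first is due to Gleason, Montgomery, Zippin and Yamabe; see \cite{MonZip}.

\begin{theorem}\label{gy}
Let $G$ be a locally compact group.
\begin{enumerate}
\item The group $G$ is a Lie group if and only if it is locally Euclidean, and if and only if some neighbourhood of the unit contains no nontrivial subgroup. An extension of a Lie group by a Lie group is a Lie group.
\item If $G$ is almost connected, then every neighbourhood of the unit contains a compact normal subgroup $M$ such that $G/M$ is a Lie group.
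\item If $G$ is connected, then it has a largest compact normal subgroup, and the quotient by this subgroup is a Lie group.
\end{enumerate}
\end{theorem}

The second is Iwasawa's theorem on automorphisms \cite{Iwa}; see also \cite[Chapter~9]{HofMor}.

\begin{theorem}\label{iwa}
If a connected topological group acts continuously by automorphisms on a compact group $K$, then each of its elements acts as conjugation by an element of $K_0$.
\end{theorem}

The third describes compact connected groups \cite[Chapter~9]{HofMor}.

\begin{theorem}\label{compact}
A compact connected group is the product of its center and its commutator subgroup $S$. The subgroup $S$ is closed, and there is a continuous epimorphism $\prod_{i\in\Omega}\widetilde S_i\to S$ with totally disconnected central kernel, where the $\widetilde S_i$ are simply connected compact Lie groups with simple Lie algebras.
\end{theorem}

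The literal form of Hilbert's question causes no difficulty for skew braces.

\begin{lemma}\label{smooth}
A locally Euclidean topological skew brace $A$ is a Lie skew brace. In particular, this holds if one of the groups $A_\oplus$, $A_\odot$ is a Lie group.
\end{lemma}
\noindent\textbf{Proof.} Both groups are Lie groups by Theorem~\ref{gy}, so only their smooth structures have to be compared. Continuous automorphisms of a Lie group are smooth. Hence $A_\odot$ acts on the manifold $A_\oplus$ by the diffeomorphisms $x\mapsto a\odot x=a\oplus\lambda_a(x)$. A continuous action of a Lie group by diffeomorphisms is smooth \cite[Chapter~V]{MonZip}. The orbit map of $1$ is the identity map $A_\odot\to A_\oplus$. It is therefore a smooth homeomorphism of constant rank, that is, a diffeomorphism.\hfill$\square$

\section{Examples and counterexamples}
The first example shows that a compact characteristic subgroup of the additive group need not be an ideal, even in the connected case.

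\begin{example}{\rm Let $A_\oplus$ be the direct product of $\mathbb C$ and the unit circle, and put $(v,z)\odot(w,u)=(v+zw,zu)$. Then $A$ is a connected Lie brace. The circle is the largest compact normal subgroup of $A_\oplus$, and it is not normal in $A_\odot$.}
\end{example}

The next example answers Problem 2.

\begin{example}\label{dihedral}{\rm Let $C$ be $\mathbb R/\mathbb Z$ or $\mathbb Z/2\mathbb Z$, and let $T=C^{\mathbb Z}$. Denote by $\sigma$ the shift of $T$ and by $\delta$ the reflection $(u_n)\mapsto(u_{-n})$, so that $\delta^2=1$ and $\delta\sigma\delta=\sigma^{-1}$. On the compact space $A=T\times\{\pm1\}$ define $(u,\varepsilon)\oplus(v,\eta)=(u+\varepsilon v,\varepsilon\eta)$ and
\begin{align*}
(u,1)\odot(v,1)&=(u+v,1),&(u,1)\odot(v,-1)&=(\sigma u+v,-1),\\
(u,-1)\odot(v,1)&=(u+\delta v,-1),&(u,-1)\odot(v,-1)&=(\sigma^{-1}u+\delta v,1).
\end{align*}
The map which fixes $(u,1)$ and sends $(u,-1)$ to $(\sigma^{-1}u,-1)$ identifies $A_\odot$ with the semidirect product of $T$ by the involution $\sigma^{-1}\delta$. Each $\lambda_a$ has the form $(v,1)\mapsto(\rho v,1)$, $(v,-1)\mapsto(\rho v+c,-1)$ with $\rho\in\{1,-\delta\}$ and $c\in T$, so it is an automorphism of $A_\oplus$. Thus $A$ is a compact skew brace.

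Let $I$ be a closed ideal with Lie quotient, and identify $T$ with $T\times\{1\}$. The subgroup $I\cap T$ is invariant under $\delta$ and $\sigma^{-1}\delta$, hence under $\sigma$. Its annihilator is a finitely generated subgroup of the character group $\mathbb Z[t,t^{-1}]$ or $\mathbb F_2[t,t^{-1}]$ of $T$, and it is invariant under multiplication by $t$. So the annihilator is zero, and $I\supseteq T$.

For $C=\mathbb R/\mathbb Z$ we get a compact skew brace with two components which is not pro-Lie. For $C=\mathbb Z/2\mathbb Z$ we get a compact totally disconnected brace which is not profinite.}
\end{example}

The two-element skew brace of components can be replaced by any other one. We use the standard description of skew braces by bijective $1$-cocycles \cite{GuaVen}.

\begin{proposition}\label{components}
Let $F$ be a compact totally disconnected skew brace with $|F|>1$. Then there is a compact skew brace $A$ with $A/A_0\cong F$ which is not pro-Lie.
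\end{proposition}
\noindent\textbf{Proof.} Suppose first that $F$ is finite, of order $n$. Let $H=F_\oplus\rtimes_\lambda F_\odot$. The maps $p(a)=(1,a)$ and $q(a)=(a,a)$ are injective homomorphisms $F_\odot\to H$, and $q(a)p(a)^{-1}=(a,1)$ is the element $a$ of the normal subgroup $F_\oplus$. Put $V=\mathbb Q[H]$ and $V'=\mathbb Q[F_\odot]^n$. The restrictions of the regular module $V$ along $p$ and along $q$ are both isomorphic to $V'$. So there are linear bijections $\alpha_0,\beta_0:V'\to V$ with
$$\alpha_0a=p(a)\alpha_0,\qquad\beta_0a=q(a)\beta_0\qquad(a\in F).$$
Over the field $k=\mathbb Q(t)$ put $\alpha=t\alpha_0$, $\beta=\beta_0$ and $c=\beta-\alpha$. The map $c$ is invertible over $k$, because it is invertible at $t=0$.

Let $X$ be the character group of the discrete additive group of $k$. It is compact and connected, and $k$ acts on it by continuous endomorphisms. Put $T=V\otimes_{\mathbb Q}X$ and $T'=V'\otimes_{\mathbb Q}X$; both are copies of $X^{n^2}$. A matrix over $k$ acts continuously on $X^{n^2}$, and the dual action on the character group $k^{n^2}$ is given by the transposed matrix. In particular, $c$ is an isomorphism $T'\to T$.

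Consider the compact groups $\Gamma=T'\rtimes F_\odot$ and $N=T\rtimes F_\oplus$, the latter being normal in $T\rtimes H$. The maps
$$P(x,a)=(\alpha x,p(a)),\qquad Q(x,a)=(\beta x,q(a))$$
are homomorphisms $\Gamma\to T\rtimes H$. Put $d(\gamma)=Q(\gamma)P(\gamma)^{-1}$. Then
$$d(x,a)=\big(q(a)ca^{-1}x,\ a\big),\qquad d(\gamma\gamma')=d(\gamma)\cdot P(\gamma)d(\gamma')P(\gamma)^{-1}.$$
By the first formula, $d$ is a homeomorphism $\Gamma\to N$. Let $A_\oplus=N$ and $d(\gamma)\odot d(\gamma')=d(\gamma\gamma')$. By the second formula, $\lambda_{d(\gamma)}$ is conjugation by $P(\gamma)$. Hence $A$ is a compact skew brace with $A_0=T$ and $A/A_0\cong F$.

Fix $a\in F$, $a\neq1$. On $T$ the map $\lambda_{d(0,a)}$ acts as $p(a)$, and conjugation by $d(0,a)$ in $A_\odot$ acts as $cac^{-1}$. Therefore, for every ideal $I$ of $A$, the subgroup $I\cap T$ is invariant under the matrix
$$w=p(a)^{-1}cac^{-1}.$$
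The trace of $w$ is a rational function of $t$. Its value at $t=0$ is the trace of $p(a)^{-1}q(a)\neq1$ on the regular module $V$, which is $0$. Its value at $t=\infty$ is the trace of the identity, which is $n^2$. So the trace of $w$ is transcendental over $\mathbb Q$.

Assume that $A$ is pro-Lie. Every character of $T$ is trivial on all sufficiently small subgroups, hence on $I\cap T$ for some compact ideal $I$ with Lie quotient. The annihilator of $I\cap T$ is a finitely generated subgroup of $k^{n^2}$, and it is invariant under the transpose of $w$. Applying this to the vectors of a basis of $k^{n^2}$, we see that $w$ is a root of a nonzero polynomial over $\mathbb Q$. Then the eigenvalues of $w$, and with them its trace, are algebraic over $\mathbb Q$. This is a contradiction.

Now let $F$ be arbitrary. If $F$ is not profinite, take $A=F$. Otherwise $F$ has a finite continuous quotient $\overline F$ with $|\overline F|>1$. Let $B$ be the skew brace just constructed for $\overline F$, and let $A$ be the fibre product of $B$ and $F$ over $\overline F$. Then $A$ is compact and $A/A_0\cong F$. Since $B$ is a continuous image of $A$ and is not pro-Lie, $A$ is not pro-Lie either.\hfill$\square$
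\medskip

The last example answers Problem 3. Its building blocks are the regular affine groups which Heged\H us \cite{Heg} obtained from quadratic forms. They were combined into finite simple braces in \cite{Bac,BCJO}. We arrange infinitely many such blocks so that each of them acts on the preceding one, and the first two together act on all.

\begin{example}\label{cantor}{\rm For even $i\geq0$ let $k_i=\mathbb F_2$ and $W_i=\mathbb F_4$, equip $W_i$ with the quadratic form $w\mapsto w^3$, and let $g_i$ be multiplication by an element of order $3$. For odd $i$ let $k_i=W_i=\mathbb F_3$, use the form $w\mapsto w^2$, and let $g_i=-1$. In both cases $g_i$ is an isometry, and the polar bilinear form is non-degenerate. If $i,j$ have different parity and $m\in k_j$, then $g_i^m$ is well defined, and $g_i^m-1$ is bijective for $m\neq0$.

Let $V_i=W_i\times W_i$ be the orthogonal sum, with quadratic form $q_i$ and polar form $b_i(v,w)=q_i(v+w)-q_i(v)-q_i(w)$. The additive group of our brace is
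$$A=\prod_{i\geq0}(V_i\times k_i)$$
with the product topology. We write its operation as $+$. For $a=(v_i,\mu_i)_i$ put $\chi_i(a)=\mu_i-q_i(v_i)$. Let $i^*=1$ for even $i$ and $i^*=0$ for odd $i$, and define an isometry $r_i(a)$ of $V_i$ by
$$r_i(a)(w',w'')=\big(g_i^{\chi_{i+1}(a)}w',\ g_i^{\chi_{i^*}(a)}w''\big).$$
For $c=(w_i,\nu_i)_i$ put
$$a\odot c=\big(v_i+r_i(a)w_i,\ \mu_i+\nu_i+b_i(v_i,r_i(a)w_i)\big)_i.$$
Then $\chi_i(a\odot c)=\chi_i(a)+\chi_i(c)$. So in the coordinates $(v_i,\chi_i)$ the operation $\odot$ is the group law of a semidirect product $\big(\prod V_i\big)\rtimes\prod k_i$. The maps $c\mapsto a\odot c-a$ are additive. Each coordinate of a product or of an inverse depends on finitely many coordinates of the arguments. Hence $A$ is an infinite compact totally disconnected brace with metabelian multiplicative group.}
\end{example}

\begin{proposition}\label{simple}
The brace $A$ of Example~\ref{cantor} has no ideals, closed or not, other than $0$ and $A$. No open subbrace of $A$ is profinite.
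\end{proposition}
\noindent\textbf{Proof.} Let $e_j$ have the entry $(0,1)$ at the index $j$ and zeros elsewhere. In the notation of the example,
\begin{equation}\label{star}
a*c=\big((r_i(a)-1)w_i,\ b_i(v_i,r_i(a)w_i)\big)_i.
\end{equation}
Let $I$ be an ideal. We make two observations.

(a) Suppose that $u\in I$ is supported on indices of one parity, and let $\Delta$ be the set of indices at which the $V_i$-component of $u$ is nonzero. Then $I\supseteq\prod_{i\in\Delta}k_i$. Indeed, if $c$ is supported on $\Delta$, then $r_i(c)=1$ for $i\in\Delta$. By (\ref{star}) and the non-degeneracy of $b_i$, the elements $c*u$ run through $\prod_{i\in\Delta}k_i$.

(b) If $a\in I$ and $\chi_j(a)\neq0$ for some $j\geq1$, then $e_{j-1}\in I$. Indeed, let $c$ be supported at $j-1$, with $V_{j-1}$-component $(1,0)$. Then $a*c$ is supported at $j-1$ and has a nonzero $V_{j-1}$-component, so (a) applies.

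Now let $0\neq a\in I$. If all $\chi_i(a)$ vanish, then all $r_i(a)$ are trivial and some $v_j$ is nonzero, and (\ref{star}) gives $e_j\in I$. So in any case $I$ contains an element on which some $\chi_j$ is nonzero. By (b) we may assume that $\chi_0(a)\neq0$.

Let $c$ be supported on the odd indices, with $V_i$-component $(0,1)$ at each of them. Then $a*c$ is supported on the odd indices and has nonzero $V_i$-components at all of them. By (a), $I$ contains $\prod_{i\ {\rm odd}}k_i$, and in particular $e_1$. The same argument with $e_1$ in place of $a$ shows that $I$ contains $\prod_{i\ {\rm even}}k_i$. Thus $I$ contains $\prod_i k_i$, including the element $e$ with all entries $(0,1)$. By (\ref{star}) the elements $e*c$ run through $\prod_iV_i$. Therefore $I=A$.

Finally, let $B$ be an open subbrace. For some $n$ it contains all elements supported on the indices greater than $n$. An open ideal of $B$ contains $e_j$ for all large $j$. The proof of (b) uses only multipliers supported at $j-1$, so it is valid in $B$ when $j-1>n$. Hence every open ideal of $B$ contains $e_{n+1}$, and $B$ is not profinite.\hfill$\square$

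\section{Connected skew braces}
Throughout this section $A$ is a connected locally compact skew brace. Let $K$ be the largest compact normal subgroup of $A_\oplus$, let $Z$ be the center of $K$, and let $C$ be the centralizer of $K$ in $A_\oplus$. These subgroups are invariant under all topological automorphisms of $A_\oplus$, so they are left ideals.

Let $S$ be the commutator subgroup of $K_0$, and apply Theorem~\ref{compact} to it. Denote by $S_i$ the image of $\widetilde S_i$ in $S$. For a finite set $E\subseteq\Omega$ denote by $S^E$ the image of $\prod_{i\notin E}\widetilde S_i$. Thus $S$ is generated by $S^E$ and the $S_i$ with $i\in E$, and the finite sums of the $S_i$ with $i\notin E$ are dense in $S^E$. Every neighbourhood of $1$ contains some $S^E$.

\begin{lemma}\label{structure}
We have $A=S\oplus C$ and $K=S\oplus Z$, where $\oplus$ denotes the set of sums. The subgroup $Z$ is central in $A_\oplus$ and is fixed pointwise by all $\lambda_a$. Every subgroup of $K$ normalized by $S$ is a left ideal of $A$ and is normal in $A_\oplus$.
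\end{lemma}
\noindent\textbf{Proof.} By Theorem~\ref{iwa}, the connected group $A_\oplus$ acts trivially by conjugation on the center of $K_0$. So this center is central in $A_\oplus$. By Theorem~\ref{compact}, conjugation by an element of $K_0$ is then conjugation by an element of $S$. Now apply Theorem~\ref{iwa} to the actions of $A_\oplus$ and $A_\odot$ on $K$. We obtain that each inner automorphism of $A_\oplus$, and each $\lambda_a$, agrees on $K$ with conjugation by an element of $S$. All the assertions follow, since $Z=K\cap C$.\hfill$\square$
\medskip

In particular, the $S_i$ and the $S^E$ are subgroups of $A_\odot$. By (\ref{cosets}), the sum of two subgroups as in Lemma~\ref{structure} coincides with their product in $A_\odot$.

\begin{lemma}\label{factor}
The group $(S_i,\odot)$ is a compact connected Lie group with simple Lie algebra. Hence each of its proper closed normal subgroups is finite.
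\end{lemma}
\noindent\textbf{Proof.} This group is homeomorphic to the Lie group $(S_i,\oplus)$, so it is a compact connected Lie group with the same Betti numbers. A compact connected Lie group is semisimple if and only if its first Betti number is $0$. In that case its third Betti number is the number of simple ideals of its Lie algebra \cite{Kos}. For $(S_i,\oplus)$ these two Betti numbers are $0$ and $1$.\hfill$\square$

\begin{lemma}\label{centralizer}
Let $J$ be a compact subgroup of $A_\odot$ such that $\lambda_j$ induces the identity on $A_\oplus/K$ for all $j\in J$. Then these maps $\lambda_j$ fix $C$ pointwise.
\end{lemma}
\noindent\textbf{Proof.} For $j\in J$ and $c\in C$ the element $f(j,c)=\ominus c\oplus\lambda_j(c)$ lies in $K\cap C=Z$. Since $Z$ is central and is fixed by $\lambda$, we have
$$f(j\odot j',c)=f(j,c)\oplus f(j',c),$$
and $f(j,c)$ depends only on $j$ and the coset $c\oplus Z$. As $K$ is compact and $A=K\oplus C$, the group $C/Z$ is topologically isomorphic to $A_\oplus/K$. So it is connected.

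Let $\chi$ be a character of $Z$. Then $c\mapsto\chi(f(\cdot,c))$ is a continuous map from $C/Z$ to the group of characters of the compact group $J$. That group is discrete, so the map is constant, and its value is the trivial character. Characters separate the points of $Z$, hence $f(j,c)=1$.\hfill$\square$

\begin{theorem}\label{connected}
Every connected locally compact skew brace is pro-Lie.
\end{theorem}
\noindent\textbf{Proof.} Let $U$ be a neighbourhood of $1$. The group $A_\oplus/K$ is a connected Lie group, so its automorphism group is a Lie group, and $\lambda$ induces a continuous homomorphism from $A_\odot$ to it. Shrinking $U$, we may assume that every subgroup of $A_\odot$ contained in $U$ acts trivially on $A_\oplus/K$. By Theorem~\ref{gy}, there is a compact normal subgroup $M\subseteq U$ of $A_\odot$ such that $A_\odot/M$ is a Lie group.

Put $E=\{i\in\Omega\mid S_i\not\subseteq M\}$. All sufficiently small subgroups of $A_\odot$ lie in $M$. So $M$ contains $S^{E'}$ for some finite set $E'$, and $E\subseteq E'$ is finite. The finite sums of the $S_i$ with $i\notin E$ are also their products in $A_\odot$. Hence they lie in $M$, and $S^E\subseteq M$. Define
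$$J=S^E\oplus(Z\cap M)=S^E\odot(Z\cap M).$$
Here $Z\cap M$ is a subgroup of $A_\oplus$, because the two operations agree on $Z$. Thus $J\subseteq M\subseteq U$. By Lemma~\ref{structure}, $J$ is a compact left ideal which is normal in $A_\oplus$.

Let us show that $J$ is an ideal. Take $j\in J$. The group $A_\oplus$ is generated by $C$, $S^E$ and the $S_i$ with $i\in E$. The map $\lambda_j$ fixes $C$ pointwise by Lemma~\ref{centralizer}, and $S^E\subseteq J$. By Lemma~\ref{criterion}, it remains to prove that
\begin{equation}\label{goal}
\lambda_j(b)\in b\oplus J\qquad(b\in S_i,\ i\in E).
\end{equation}
Fix $i\in E$. The set $P=S_i\oplus J=S_i\odot J$ is a left ideal, hence a subgroup of $A_\odot$. The group $D=S_i\cap M$ is a proper closed normal subgroup of $(S_i,\odot)$, so it is finite by Lemma~\ref{factor}. Since $J\subseteq M$, we have $P\cap M=D\odot J$. Therefore $J$ is a closed subgroup of finite index in $P\cap M$, and it is open and closed in $P\cap M$.

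The continuous map $b\mapsto b^{-1}\odot j\odot b$ sends the connected space $S_i$ into $P\cap M$, and it sends $1$ to $j$. Hence its image lies in $J$. This means that $j\odot b\in b\odot J=b\oplus J$. Since $J$ is normal in $A_\oplus$, the element $\lambda_j(b)=\ominus j\oplus(j\odot b)$ lies in $b\oplus J$. So (\ref{goal}) holds, and $J$ is an ideal.

Finally, the compact group $Z/(Z\cap M)$ embeds in the Lie group $A_\odot/M$. The additive group $K/J$ is a quotient of the compact Lie group $\prod_{i\in E}S_i\times Z/(Z\cap M)$. So $K/J$ and $A_\oplus/K$ are Lie groups, and hence so is $A_\oplus/J$. By Lemma~\ref{smooth}, $A/J$ is a Lie skew brace.\hfill$\square$
\medskip

Together with Proposition~\ref{components}, this gives the exact range of the theorem in terms of components.

\begin{corollary}\label{iff}
Let $F$ be a compact totally disconnected skew brace. Every locally compact skew brace $B$ with $B/B_0\cong F$ is pro-Lie if and only if $|F|=1$.
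\end{corollary}

Applying Theorem~\ref{connected} to a neighbourhood of $1$ different from the whole skew brace, we obtain the following statement.

\begin{corollary}
A locally compact skew brace without nontrivial proper closed ideals is either a connected Lie skew brace or totally disconnected.
\end{corollary}

So the study of simple compact connected Lie skew braces in \cite{DamLoi2} covers all compact connected skew braces without nontrivial proper closed ideals. By Proposition~\ref{simple}, infinite compact examples of the second kind also exist. This cannot happen for groups or for associative rings.

Problem 19.90(b) of the Kourovka notebook \cite{kt} asks for a skew brace with nilpotent multiplicative group and non-solvable additive group. Li, Nasybullov and Gong \cite{LiNasGon} obtained one as a product of finite skew braces, so there are compact examples. There are no connected locally compact ones. The next corollary extends the Lie case, which was treated in \cite{DamLoi1}, and complements Theorem~\ref{dl1}.

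\begin{corollary}
If $A$ is a connected locally compact skew brace and $A_\odot$ is nilpotent, then $A_\oplus$ is solvable.
\end{corollary}
\noindent\textbf{Proof.} By Lemma~\ref{factor} the set $\Omega$ is empty. So $K=Z$ is central in $A_\oplus$. By Theorem~\ref{connected} there is a compact ideal $J$ such that $B=A/J$ is a Lie skew brace, and $J\subseteq K$. The connected Lie group $B_\oplus\rtimes_\lambda B_\odot$ contains the closed nilpotent subgroups $\{(1,b)\mid b\in B\}$ and $\{(b,b)\mid b\in B\}$. They intersect trivially, and each has half of its dimension. Its Lie algebra is therefore a sum of two nilpotent subalgebras, and such a finite-dimensional real Lie algebra is solvable \cite{Got}. Hence $B_\oplus$ is solvable, and so is its central extension $A_\oplus$.\hfill$\square$

\section{Two-sided skew braces}
A skew brace is \textit{two-sided} if it also satisfies $(a\oplus b)\odot c=(a\odot c)\ominus c\oplus(b\odot c)$. For such skew braces the phenomena of Section 3 do not occur. The reason is the following lemma of Nasybullov \cite[Lemma~4.1]{Nas}.

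\begin{lemma}\label{conj}
In a two-sided skew brace $A$ the map $\gamma_c(x)=c\odot x\odot c^{-1}$ is an automorphism of $A_\oplus$ for every $c\in A$.
\end{lemma}

We also need a form of van Dantzig's theorem which holds for all skew braces.

\begin{lemma}\label{dantzig}
Every locally compact skew brace $A$ has an open almost connected sub-skew brace.
\end{lemma}
\noindent\textbf{Proof.} Passing to $A/A_0$, we may assume that $A$ is totally disconnected. By van Dantzig's theorem for groups, there are a compact open subgroup $U$ of $A_\odot$ and a compact open subgroup $V\subseteq U$ of $A_\oplus$. Put $L=\bigcap_{u\in U}\lambda_u(V)$. This is a compact subgroup of $A_\oplus$ which is contained in $U$ and is invariant under $\lambda_u$ for $u\in U$. It is open because $U$ is compact. For $a,b\in L$ the elements $a\odot b=a\oplus\lambda_a(b)$ and $a^{-1}=\lambda_{a^{-1}}(\ominus a)$ lie in $L$. So $L$ is a compact open sub-skew brace.\hfill$\square$

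\begin{theorem}\label{twosided}
Let $A$ be a locally compact two-sided skew brace. Then
\begin{enumerate}
\item if $A$ is almost connected, then $A$ is pro-Lie;
\item $A$ has an open pro-Lie sub-skew brace.
\end{enumerate}
In particular, a compact totally disconnected two-sided skew brace is profinite.
\end{theorem}
\noindent\textbf{Proof.} 1) By Lemma~\ref{conj}, each $\gamma_c$ is an automorphism of both groups of $A$. So $(x,a)\mapsto(\gamma_c(x),\gamma_c(a))$ defines a continuous action of $A_\odot$ by automorphisms on $A_\oplus\rtimes_\lambda A_\odot$. The group
$$G=(A_\oplus\rtimes_\lambda A_\odot)\rtimes A_\odot$$
has underlying space $A^3$. Hence it is locally compact and almost connected, and it contains $A_\oplus$ as a closed normal subgroup.

Let $U$ be a neighbourhood of $1$ in $A$. By Theorem~\ref{gy}, there is a compact normal subgroup $M\subseteq U\times A\times A$ of $G$ with Lie quotient. The compact subgroup $I=M\cap A_\oplus$ lies in $U$. It is normal in $A_\oplus$ and invariant under all $\lambda_a$ and all $\gamma_c$, so it is an ideal. The locally compact group $A_\oplus/I$ admits a continuous injective homomorphism to the Lie group $G/M$. Hence it has no small subgroups and is a Lie group. By Lemma~\ref{smooth}, $A/I$ is a Lie skew brace.

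2) Apply 1) to the sub-skew brace given by Lemma~\ref{dantzig}.\hfill$\square$

\end{document}
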